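\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathscr T^{\mathrm{LG}}}
\newcommand{\ph}{\widehat p}
\newcommand{\qh}{\widehat q}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\BCOV}{\mathrm{BCOV}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
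\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Genus-One Calabi--Yau/Landau--Ginzburg Correspondence\\ via the Koszul Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Let $f$ be a nondegenerate form of degree $n\ge4$ in $n$ variables. Tang and Yan proved that the genus-one invariant of the Landau--Ginzburg orbifold $(\C^n/\Z_n,f)$ equals the BCOV invariant of the hypersurface $\{f=0\}$ up to a constant depending on $n$. We give a shorter proof. On the Koszul complex, every infinitesimal deformation of $f$ is trivialized by a holomorphic differential operator. This reduces the first variation of the Landau--Ginzburg torsion to a leading-order index computation and yields a closed formula for the torsion. The formula contains both the anomaly equation and the boundary behavior, so no estimate for the twisted Laplacian near the discriminant is needed.
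\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Mirror symmetry predicts that the curves on a Calabi--Yau (CY) manifold are counted by the B-model of its mirror. In genus zero the B-model is a variation of Hodge structure. In genus one, Bershadsky--Cecotti--Ooguri--Vafa \cite{BCOV} expressed it through analytic torsion. Fang--Lu--Yoshikawa \cite{FLY} turned their expression into an invariant of CY threefolds, and Eriksson--Freixas i Montplet--Mourougane \cite{EFM} did so in every dimension. Its behavior under degeneration is studied in these papers and, most recently, in \cite{EF}.

A Landau--Ginzburg (LG) model also has a B-model. Its genus-zero part includes the $tt^*$ geometry of Cecotti--Vafa \cite{CV}, whose analytic foundation is the Hodge theory of a twisted Laplacian, due to Klimek--Lesniewski \cite{KL} and Fan \cite{Fan}. Fan--Fang \cite{FF} attached torsion invariants to this Laplacian, and Tang \cite{Tang} studied their anomaly.

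The CY/LG correspondence \cite{Witten} compares the two theories. For the genus-zero B-model it was established by Fan--Lan--Yang \cite{FanLanYang} and Tang--Yan \cite{TY0}, building on Carlson--Griffiths \cite{CG}. The genus-one statement, which answers a conjecture of Fan--Fang, was proved by Tang and Yan in \cite{TY1}. It is the subject of this paper.

\paragraph{Main Theorem (Tang--Yan).}
\emph{For each $n\ge4$ there is a constant $C_n$ such that
\[
F_1^{\LG}(f)=F_1^{\BCOV}(X_f)+C_n
\]
for every homogeneous $f:\C^n\to\C$ of degree $n$ with an isolated critical point, where $X_f=\{f=0\}\subset\mathbb P^{n-1}$.}

\medskip
\noindent Our proof has two parts.
\begin{itemize}
\item We compute the LG torsion exactly (Theorem \ref{thm:closed}). For each direction $\phi$ of deformation there is a holomorphic differential operator $Y$ with $[\bar\p+df\wedge,Y]=d\phi\wedge$. The derivative of the torsion along $\phi$ is then a trace of $Y$ on harmonic forms minus a local term. We identify the local term with traces of $Y$ on finite-dimensional Koszul complexes, and these are logarithmic derivatives of rational functions.
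\item It follows from this formula and from known results on the CY side that $F_1^{\LG}-F_1^{\BCOV}$ is pluriharmonic and has logarithmic growth along the discriminant. It is invariant under scaling of $f$, and is therefore constant.
\end{itemize}

\begin{remark}[Comparison with the proof of Tang and Yan]
The proof in \cite{TY1} obtains the anomaly equation from a second-order heat expansion. It then controls the torsion near a nodal hypersurface by a normal form, a uniform spectral gap, an approximate variation formula and uniform heat kernel bounds. Here a single leading-order computation replaces all of this, and the Laplacian is only considered for $f$ in compact sets of nondegenerate forms. We use no result of \cite{TY1}. Besides standard elliptic theory and Hodge theory, we quote only Propositions \ref{prop:genus0} and \ref{prop:CY}, which are published results that \cite{TY1} also builds on.
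\end{remark}

\begin{remark}[Sources of the method]
The closing argument on the complement of the discriminant follows \cite{TY1}. That paper also writes variations of $f$ as commutators, using first-order operators, along $GL(n,\C)$-orbits and on a cone around a node. Step 1 in \S\ref{sec:small} is close to its trace identities in the latter case. What we add is that operators of higher order do this globally and in every direction, and that their traces can be evaluated. Heat supertraces of holomorphic differential operators on compact manifolds were studied by Feigin--Losev--Shoikhet \cite{FLS} and Engeli--Felder \cite{EnFe}. The deformation in \S\ref{sec:small} is modeled on Bismut's proof of the infinitesimal Lefschetz formula \cite{Bismut} and on Bismut--Goette \cite{BG}. It is evaluated with a symbol calculus in the style of Getzler \cite{Getzler} and the Gaussian computation of Mathai--Quillen \cite{MQ}.
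\end{remark}

\subsection{The settings}

\subsubsection{CY/LG correspondence}

Fix $n\ge4$. Let $V$ be the set of homogeneous polynomials of degree $n$ on $\C^n$ with an isolated critical point. For $f\in V$, consider the following operators on forms on Euclidean $\C^n$:
\[
\kappa=df\wedge,\qquad \delta=\bar\p+\kappa,\qquad \Delta=\delta\delta^*+\delta^*\delta .
\]
Let $\Pi$ be the orthogonal projection onto $\ker\Delta$. Harmonic forms are Schwartz, so $\Pi$ can be applied to any tempered form. We put $dz=dz_1\wedge\dots\wedge dz_n$ and $w_0=\Pi(dz)$. This is the harmonic form that differs from $dz$ by $\delta$ of a form of polynomial growth.

Let $N^{1,0}$ and $N^{0,1}$ be the number operators, and set
\begin{gather*}
E'=\sum_j z_j\p_{z_j}+N^{1,0},\qquad E''=\sum_j\bar z_j\p_{\bar z_j}+N^{0,1},\\
\ph=N^{1,0}-\tfrac1n(E'-E''),\qquad \qh=N^{0,1}+\tfrac1n(E'-E'').
\end{gather*}
The group $\Z_n$ of $n$-th roots of unity acts on $\C^n$ by multiplication. For $g\in\Z_n$ let $\Str_g(A)$ be the supertrace of $g^*A$ on all $L^2$ forms. Then $\Str=\frac1n\sum_g\Str_g$ is the supertrace on invariant forms. The LG torsion is
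\[
\cT(f)=-\zeta'(0),\qquad
\zeta(w)=\frac1{\Gamma(w)}\int_0^\infty s^{w-1}\Str\big(\ph\qh\,(e^{-s\Delta}-\Pi)\big)\,ds,
\]
where $\zeta$ is continued meromorphically from large $\operatorname{Re}w$. The Euler characteristic of $X_f$ is
\[
\chi=\frac{(1-n)^n+n^2-1}{n}.
\]

\begin{definition}[\cite{TY1}]
The modified torsion and the two genus-one invariants are
\[
\cT_{\mathrm{mod}}=\cT+\frac{\chi}{12}\log\|w_0\|^2,\qquad
F_1^{\LG}=-\frac12\cT_{\mathrm{mod}},\qquad
F_1^{\BCOV}=-\frac12\log\tau_{\BCOV},
\]
where $\tau_{\BCOV}$ is the BCOV invariant of \cite[Definition 5.7]{EFM}.
\end{definition}

With this notation, the Main Theorem takes the following form.

\begin{theorem}\label{thm:main}
The function $f\mapsto\cT_{\mathrm{mod}}(f)-\log\tau_{\BCOV}(X_f)$ is constant on $V$.
\end{theorem}

\subsubsection{The family setting and the closed formula}

\paragraph{The Koszul complex.}
Let $K=\bigoplus_jK^j$ be the space of holomorphic forms with polynomial coefficients, with differential $\kappa$. The partial derivatives of $f$ form a regular sequence, so $K$ is exact except in degree $n$, where $H^n(K)=\Jac(f)\,dz$. The operator
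\[
M=E'-nN^{1,0},\qquad\text{for which}\qquad \ph=\tfrac1n(E''-M),
\]
commutes with $\kappa$. Its eigenspaces $K_m$, $m\ge-n(n-1)$, are finite-dimensional subcomplexes. We have
\begin{equation}\label{eq:R}
R(x):=\str_K(x^M)=\Big(\frac{1-x^{1-n}}{1-x}\Big)^n=(-1)^n(x^{-1}+\dots+x^{1-n})^n .
\end{equation}
In particular $K_m$ is exact for $m>-n$. On $K_m$ we have $g^*=g^m$ and $\ph=-m/n$. Hence the invariant cohomology lies in the complexes $K_{-na}$ with $1\le a\le n-1$, and $H^n(K_{-na})=\Jac(f)_{(n-1-a)n}\,dz$.

\paragraph{Genus zero.}
Let $\vartheta$ be the contraction of $dz$ with $\sum z_j\p_{z_j}$, and let $\Omega_f=\Res(\vartheta/f)$, a holomorphic volume form on $X_f$.

\begin{proposition}[\cite{KL,Fan,TY0}]\label{prop:genus0}
Let $f\in V$.
\begin{enumerate}[(i)]
\item Harmonic forms have degree $n$, and $\Pi$ induces an isomorphism $H^n(K)\to\ker\Delta$.
\item Let $\phi_i$ represent a basis of $\Jac(f)_n$. Over the local family $f+\sum u_i\phi_i$, the harmonic forms make up a holomorphic Hermitian bundle, with holomorphic sections $\Pi(P\,dz)$ for polynomials $P$. Its curvature is $\mathcal R_{i\bar j}=-[C_i,C_j^*]$, where $C_i=\Pi\phi_i\Pi$.
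\item $\|w_0\|^2=c_n\|\Omega_f\|_{L^2}^2$ for a constant $c_n>0$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are in \cite[\S3]{TY0}. Part (iii) is the comparison of periods by which \cite[Theorem 1.3]{TY0} is deduced from \cite[Theorem 1.2]{TY0}.

\paragraph{The closed formula.}
Fix $f_0\in V$. For each $m\le0$ choose a complement $C^j_m$ of $df_0\wedge K_m^{j-1}$ in $K_m^j$, and fix bases of all these spaces. For $1\le j\le n$, let $D_m^j(f)$ be the determinant of
\[
(\kappa,\mathrm{id}):C_m^{j-1}\oplus C_m^j\longrightarrow K_m^j .
\]
These finitely many polynomials in $f$ are all nonzero on a Zariski-open neighborhood $V_0\subset V$ of $f_0$. On $V_0$ define
\[
r_m=\prod_{j=1}^n(D_m^j)^{(-1)^{j-1}},\qquad
G_a=\det\big((\Pi\omega_i,\Pi\omega_j)_{L^2}\big),
\]
where $(\omega_i)$ is the chosen basis of $C^n_{-na}$. The rational function $r_m$ is Cayley's determinant of a complex \cite[Appendix A]{GKZ}. Up to a constant factor, $r_0^{\pm1}$ is the discriminant, though we shall not need this.

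\begin{theorem}\label{thm:closed}
Put $\gamma_n=(n-1)(3n+4)/24$. On $V_0$,
\[
\cT=\gamma_n\log|r_0|^2-\sum_{a=1}^{n-1}a\Big(\log|r_{-na}|^2+(-1)^n\log G_a\Big)+\mathrm{const}.
\]
\end{theorem}

\subsection{Conventions}

All brackets are supercommutators, and a dot between vectors denotes the bilinear product. We write $\p_j=\p/\p z_j$, $f_j=\p_jf$, $f_{ij}=\p_i\p_jf$ and $|\p_zf|^2=\sum|f_j|^2$. Let $\psi_j=dz_j\wedge$ and $\bar\psi_j=d\bar z_j\wedge$, and let $\iota_j,\bar\iota_j$ be the dual contractions. Since $|dz_j|^2=2$,
\[
\delta^*=2(Q+\sigma),\qquad Q=-\sum\bar\iota_j\p_j,\qquad \sigma=\sum\bar f_j\iota_j .
\]
Put $\delta'=\p+d\bar f\wedge$, $\iota'=z\cdot\iota$ and $\iota''=\bar z\cdot\bar\iota$. We use the K\"ahler identity $\Delta=[\delta',\delta'^*]$ and the elementary relations
\begin{equation}\label{eq:rel}
\begin{gathered}
[\ph,\delta]=[M,\delta]=[\qh,\delta']=0,\qquad[\qh,\delta]=\delta,\\
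E'=[\delta',\iota'],\qquad E''=[\delta,\iota''].
\end{gathered}
\end{equation}
The operators $\ph,\qh$ are symmetric and commute with $\Delta$.

For a form $\phi$ of degree $n$, we denote by $\p_\phi$ the holomorphic derivative on $V$ in the direction $\phi$, and we set $\dot\kappa=d\phi\wedge$. Thus $\p_\phi\delta=\dot\kappa$ and $\p_\phi\delta^*=0$. The constant term of an expansion as $s\to0$ is denoted by $\FP$. Finally,
\[
\langle A\rangle=\Str_1(Ae^{-s\Delta}),\qquad
\langle A,B\rangle=\int_0^1\Str_1\big(Ae^{-us\Delta}Be^{-(1-u)s\Delta}\big)\,du .
\]

\subsection{Organization of the paper}

Section \ref{sec:heat} proves Theorem \ref{thm:closed}, with the local computation in \S\ref{sec:small}. Section \ref{sec:scale} shows that the modified torsion does not change when $f$ is rescaled. Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Family heat calculus and the Koszul complex}\label{sec:heat}

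\subsection{Family heat calculus}

This subsection is standard; compare \cite{FF,DY}. Let $\xi_j$ be the symbol of $\p_j$, so that $-\bar\xi_j$ is the symbol of $\bar\p_j$. The symbol of $\Delta$ is $p_0+L_f$, where $p_0=2|\xi|^2+2|\p_zf|^2$ and the matrix $L_f$ is linear in the $f_{ij}$ and $\bar f_{ij}$.

Give $\xi$ order $1$ and $z$ order $1/(n-1)$, and put $\nu=n/(n-1)$. Then $p_0$ is elliptic of order $2$, the order of $L_f$ is $2-\nu$, and each contraction in the composition of symbols lowers the order by $\nu$. So the heat equation with initial value $1$ has a unique formal solution
\begin{equation}\label{eq:formal}
e^{-sp_0}\sum_{k\ge0}\sum_{j}s^jp_{jk}(z,\xi),
\end{equation}
where the inner sums are finite and the polynomial $p_{jk}$ is homogeneous of order $2j-k\nu$.

\begin{proposition}\label{prop:heat}
The following hold locally uniformly in $f\in V$, for differential operators $A$ with coefficients polynomial in $z,\bar z$.
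\begin{enumerate}[(i)]
\item The operators $e^{-s\Delta}$ and $\Pi$ have Schwartz kernels, and the Green operator $\Delta^{-1}$ acts on tempered forms. All three depend smoothly on $f$, and $e^{-s\Delta}-\Pi$ decays exponentially as $s\to\infty$. Duhamel's formula and the cyclicity of the supertrace hold for products of heat operators and operators such as $A$.
\item As $s\to0$, the functions $\Str_g(Ae^{-s\Delta})$ and $\langle A,M\rangle$ have complete expansions in powers of $s$. They are obtained by substituting the formal solution of the heat equation and integrating term by term.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B^m$ be the Sobolev space of order $m$ for the weight $(1+|\xi|^2+|z|^{2n-2})^{1/2}$. These spaces are compactly nested, their intersection is the Schwartz space, and their union is its dual. By global ellipticity \cite[Chapters 1 and 4]{NR}, $1+\Delta:B^{m+2}\to B^m$ is an isomorphism. It depends smoothly on $f$. Hence $e^{-s\Delta}$ is bounded on each $B^m$ uniformly in $s\ge0$, and is smoothing for $s>0$. Since $\dim\ker\Delta$ is constant by Proposition \ref{prop:genus0}(i), part (i) follows.

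Truncate \eqref{eq:formal} to $k<k_0$. Applying $\p_s+\Delta$ leaves finitely many terms $s^jp\,e^{-sp_0}$, where $p$ is a polynomial of order at most $2j+2-k_0\nu$. For a nonzero term this forces $j\ge k_0\nu/2-1$. Given $m$, these terms are therefore $O(s^m)$ as operators $B^{-m}\to B^m$ once $k_0$ is large. By Duhamel's formula, the truncation differs from $e^{-s\Delta}$ by $O(s^m)$ in the same norm. The same argument applies to $\int_0^se^{-(s-v)\Delta}Me^{-v\Delta}dv$, which solves $(\p_s+\Delta)U=Me^{-s\Delta}$.

For $g=1$, each term contributes a finite sum of powers of $s$, by homogeneity. For $g\ne1$, the kernel of each term is a polynomial in $z,z',s^{\pm1}$ and conjugates, times $\exp(-|z-z'|^2/2s-2s|\p_zf(z)|^2)$. Evaluate it at $(gz,z)$, rescale $z$ by $\sqrt s$, and Taylor expand the exponential factor containing $f$.
\end{proof}

\subsection{The first variation}

Fix $f\in V$ and a direction $\phi$.

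\begin{lemma}\label{lem:Y}
There is a holomorphic differential operator $Y$ on $K$ with polynomial coefficients that preserves every $K^j_m$ and satisfies $[\kappa,Y]=\dot\kappa$.
\end{lemma}

\begin{proof}
We construct operators $Y_j$ on $K^j$ with $\kappa Y_j=Y_{j+1}\kappa+\dot\kappa$, starting at the top. Since $\dot\kappa$ anticommutes with $\kappa$, it maps $\ker\kappa\cap K^{n-1}=\kappa K^{n-2}$ into $\kappa K^{n-1}$. So $\kappa\omega\mapsto-\dot\kappa\omega$ is a well-defined graded linear map $\kappa K^{n-1}\to H^n(K)$. Extend it to $K^n$, and lift it to a graded endomorphism of the finite-dimensional space $\bigoplus_{m<0}K^n_m$.

This endomorphism is the restriction of a degree-preserving differential operator $Y_n$. Indeed, the operators $z^{\gamma'}\p^\gamma$ with $|\gamma|=|\gamma'|=k$ kill polynomials of degree less than $k$ and span all endomorphisms in degree $k$. As $H^n(K_m)=0$ for $m\ge0$, the operator $Y_n\kappa+\dot\kappa$ maps all of $K^{n-1}$ into $\kappa K^{n-1}$.

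Suppose that $Y_{j+1}$ has been constructed and that $B=Y_{j+1}\kappa+\dot\kappa$ maps $K^j$ into $\kappa K^j$. Write $B=\sum b_\gamma\p^\gamma$ with polynomial matrices $b_\gamma$. Applying $B$ to monomials of increasing degree shows that the columns of every $b_\gamma$ lie in the submodule $\kappa K^j$. So $b_\gamma=\kappa c_\gamma$ with $c_\gamma$ homogeneous, and we set $Y_j=\sum c_\gamma\p^\gamma$. Then
\[
\kappa(Y_j\kappa+\dot\kappa)=(Y_{j+1}\kappa+\dot\kappa)\kappa+\kappa\dot\kappa=0 .
\]
By exactness, $Y_j\kappa+\dot\kappa$ maps $K^{j-1}$ into $\kappa K^{j-1}$, and the induction continues.
\end{proof}

The operator $Y$ is a finite sum of terms
\begin{equation}\label{eq:monomial}
\p^\gamma z^{\gamma'}Z,\qquad|\gamma|=|\gamma'|,\qquad Z\in\End(\Lambda^{*,0}),\qquad[Z,N^{1,0}]=0 .
\end{equation}
It therefore acts on all forms, commutes with $\bar\p$, $M$, $E''$, $\ph$, $g^*$ and dilations, and satisfies
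\begin{equation}\label{eq:Y}
[\delta,Y]=\dot\kappa .
\end{equation}
We only use $Y$ at the given point $f$, so its dependence on $f$ plays no role.

\begin{lemma}\label{lem:var}
For every $g\in\Z_n$,
\begin{equation}\label{eq:var}
\p_\phi\Str_g(\ph\qh\,e^{-s\Delta})=-s\p_s\Str_g(\ph\,Ye^{-s\Delta}).
\end{equation}
Consequently,
\begin{equation}\label{eq:varT}
\p_\phi\cT=\Str(\ph\,Y\Pi)-\FP\Str(\ph\,Ye^{-s\Delta}).
\end{equation}
\end{lemma}

\begin{proof}
We have $\p_\phi\Delta=\dot\kappa\delta^*+\delta^*\dot\kappa$. In the second term, move $\delta^*$ around the supertrace, using $\qh\delta^*=\delta^*(\qh-1)$. Then substitute \eqref{eq:Y} and move $\delta$ around the supertrace. This gives
\[
\p_\phi\Str_g(\ph\qh\,e^{-s\Delta})=-s\Str_g(\ph\,\dot\kappa\delta^*e^{-s\Delta})=s\Str_g(\ph\,Y\Delta e^{-s\Delta}),
\]
which is \eqref{eq:var}. The middle expression has a locally uniform expansion, so the continuation of $\zeta$ can be differentiated in $f$. The number $\Str(\ph\qh\,\Pi)$ is independent of $f$, by \eqref{eq:R} and Proposition \ref{prop:genus0}(i). Integration by parts now gives
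\[
\p_\phi\zeta(w)=\frac{w}{\Gamma(w)}\int_0^\infty s^{w-1}\Str\big(\ph\,Y(e^{-s\Delta}-\Pi)\big)\,ds .
\]
The derivative of the right side at $w=0$ is $\FP\Str(\ph\,Y(e^{-s\Delta}-\Pi))$.
\end{proof}

Put
\[
y_m=\str_{K_m}(Y),\qquad\Theta(x)=\str_K(Yx^M)=\sum_my_mx^m .
\]
Summing over monomials, we find that a term \eqref{eq:monomial} contributes to $\Theta(x)$ the amount
\begin{equation}\label{eq:Theta}
\delta_{\gamma\gamma'}\,\gamma!\,(1-x)^{-n-|\gamma|}\str\big(Zx^{(1-n)N^{1,0}}\big).
\end{equation}
Thus $\Theta$ is a rational function that vanishes at infinity and has poles only at $0$ and $1$. A prime on a function of $x$ will mean $x\,d/dx$. The following proposition is proved in \S\ref{sec:small}.

\begin{proposition}\label{prop:small}
The pole of $\Theta$ at $1$ is at most simple, so that $\Theta=\sum_{m<0}y_mx^m+y_0/(1-x)$. Let
\[
\widetilde\Theta(x)=\Theta(x)+\frac{y_0R(x)}{R(1)\log x},
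\]
which is regular at $x=1$. Then
\[
\FP\Str_g(\ph\,Ye^{-s\Delta})=
\begin{cases}-\frac1n\widetilde\Theta'(1),&g=1,\\[2pt]-\frac1n\Theta'(g),&g\ne1.\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $f\in V_0$ and $m\le0$. Write $\tr(Y|\,\cdot\,)$ for the trace of a diagonal block of $Y$ with respect to $K^j_m=\kappa C_m^{j-1}\oplus C_m^j$. Since $\dot\kappa=\kappa Y-Y\kappa$,
\[
\p_\phi\log D_m^j=\tr(Y|C_m^{j-1})-\tr(Y|\kappa C_m^{j-1}).
\]
The alternating sum over $j$ is
\begin{equation}\label{eq:r}
\p_\phi\log r_m=y_m-(-1)^n\tr(Y|C_m^n).
\end{equation}
In particular $\p_\phi\log r_0=y_0$, because $C_0^n=0$.

Next let $\omega\in C^n_{-na}$. Since $\delta\omega=0$, we have $\Pi\omega=\omega-\delta v$ with $v=\delta^*\Delta^{-1}\omega$. Differentiate in $f$ and use $\Pi\delta=0$ and \eqref{eq:Y}:
\[
\Pi\bar\p_\phi(\Pi\omega)=0,\qquad
\Pi\p_\phi(\Pi\omega)=-\Pi\dot\kappa v=\Pi Y\delta v=\Pi Y\omega-\Pi Y\Pi\omega .
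\]
Hence, with $\cH_a=\Pi C^n_{-na}$,
\begin{equation}\label{eq:G}
\p_\phi\log G_a=\tr(Y|C^n_{-na})-\tr_{\cH_a}(\Pi Y).
\end{equation}
The invariant harmonic forms are the direct sum of the $\cH_a$, and $\ph=a$ on $\cH_a$. So \eqref{eq:r} and \eqref{eq:G} give
\begin{equation}\label{eq:harm}
\Str(\ph\,Y\Pi)=\sum_aa\big(y_{-na}-\p_\phi\log r_{-na}-(-1)^n\p_\phi\log G_a\big).
\end{equation}

Now average Proposition \ref{prop:small} over $g$. The part $\sum_{m<0}y_mx^m$ of $\Theta$ contributes $\sum_aa\,y_{-na}$. For the rest we use
\begin{equation}\label{eq:sums}
\frac{e^v}{1-e^v}=-\frac1v-\frac12-\frac v{12}+O(v^3),\qquad
\sum_{g\ne1}\frac g{(1-g)^2}=-\frac{n^2-1}{12},
\end{equation}
together with $R''(1)/R(1)=n^4/4+n^2(n-2)/12$, which follows from \eqref{eq:R}. The rest is
\[
-\frac{y_0}{n^2}\Big(-\frac1{12}+\frac{R''(1)}{2R(1)}-\frac{n^2-1}{12}\Big)=-\gamma_ny_0 .
\]
Substitute this and \eqref{eq:harm} into \eqref{eq:varT}. The terms $y_{-na}$ cancel, leaving
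\[
\p_\phi\cT=\gamma_n\p_\phi\log r_0-\sum_aa\big(\p_\phi\log r_{-na}+(-1)^n\p_\phi\log G_a\big).
\]
Both sides of the formula in the theorem are real and $V_0$ is connected, so the formula follows.
\end{proof}

\subsection{Small-time calculation}\label{sec:small}

\begin{proof}[Outline of the proof of Proposition \ref{prop:small}]
For $g=1$, Step 1 replaces $\ph$ by the holomorphic operator $-M/n$. Steps 2 and 3 show that the constant term is then a leading term, and put it into a family with a parameter $t\in[0,1]$. At $t=0$ the result is $\Theta$ (Step 4). By \eqref{eq:Y}, the derivative in $t$ does not involve $Y$, and it is a multiple of $R(x)/\log x$ (Step 5). The multiple need not be computed: it is determined by regularity at $x=1$. Step 6 treats $g\ne1$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
\leavevmode

\subsubsection*{Step 1. Removal of the antiholomorphic part of $\ph$}

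Since $\ph$ commutes with $\Delta$ and $Y$, we have $n\langle\ph\,Y\rangle=\langle Y,E''\rangle-\langle Y,M\rangle$. We claim that the first term has no constant term, so that
\begin{equation}\label{eq:step1}
\FP\langle\ph\,Y\rangle=-\tfrac1n\FP\langle Y,M\rangle .
\end{equation}
Put $\varrho=|z|^2/2$. Then $[\delta^*,\varrho]=-\iota''$. Supertraces of commutators with $\delta$ and $\delta^*$ vanish, so \eqref{eq:rel} and \eqref{eq:Y} give
\begin{equation}\label{eq:rho1}
\langle Y,E''\rangle=-\langle\dot\kappa,\iota''\rangle=\langle[\delta^*,\dot\kappa],\varrho\rangle=-s^{-1}\p_\phi\langle\varrho\rangle .
\end{equation}
Similarly, $\langle[\delta^*,\varrho\delta]\rangle=0$ and $\langle[\delta,\qh\,\iota'']\rangle=0$ give
\[
\p_s\langle\varrho\rangle=-\langle\varrho\Delta\rangle=\langle\delta\iota''\rangle=\langle\qh E''\rangle .
\]
The left side is real, so we may replace $E''$ by its adjoint, which is $\ph+\qh-n-E'$. As $\qh E'=[\delta',\qh\,\iota']$, we obtain
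\[
\p_s\langle\varrho\rangle=\langle\ph\qh\rangle+\langle\qh(\qh-n)\rangle .
\]
In the last term the nonzero eigenspaces cancel, because $\delta'+\delta'^*$ commutes with $\qh$. The contribution of the harmonic forms is independent of $f$. Hence \eqref{eq:rho1} and \eqref{eq:var} yield
\[
\p_s\big(s\langle Y,E''\rangle\big)=s\p_s\langle\ph\,Y\rangle .
\]
The expansions of Proposition \ref{prop:heat} can be differentiated in $s$, since the derivatives have expansions of the same kind. The constant term on the right is zero, and on the left it is $\FP\langle Y,E''\rangle$. This proves \eqref{eq:step1}.

\subsubsection*{Step 2. A formal deformation of the heat operator}

For $\ell>0$, the operator $\ell^{M+E''}$ is a dilation combined with a rescaling of form degrees. Conjugation by it fixes $\delta$, $Y$ and $M$, and multiplies $Q$ by $\ell^{-2}$ and $\sigma$ by $\ell^{2n-2}$. For $\ell^{2n-2}=1/2s$ it turns $s\Delta$ into $[\delta,\e Q+\sigma]$, where $\e=(2s)^\nu$. For $t\in[0,1]$, $\mu=1-t$ and a parameter $\theta$, set
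\[
\Xi=\e Q+t\sigma+\frac{\mu\e}{\theta}\,\iota'',\qquad H=\theta M+[\delta,\Xi].
\]
The operator $H$ commutes with $\delta$, and at $t=1$ it is conjugate to $s\Delta+\theta M$. We need $e^{-H}$ only as a formal series, which we now define.

Let $\xi_j,\eta_j,\lambda_j$ be the symbols of $\p_j,\e\bar\p_j,\e\bar\iota_j$, these operators being written to the right of $z,\bar z,\bar\psi$. A symbol is thus a polynomial in the even variables $z,\bar z,\xi,\eta$ and the odd variables $\bar\psi,\lambda$, with coefficients in the superalgebra $\End(\Lambda^{*,0})[\theta^{\pm1},\e]$. Composition of operators is given by
\begin{equation}\label{eq:star}
a\star b=a\,\exp\Big(\overleftarrow{\p_\xi}\cdot\overrightarrow{\p_z}+\e\,\overleftarrow{\p_\eta}\cdot\overrightarrow{\p_{\bar z}}+\e\,\overleftarrow{\p_\lambda}\cdot\overrightarrow{\p_{\bar\psi}}\Big)\,b .
\end{equation}
The symbol of $H$ is $(\theta z-\eta)\cdot\xi+W$, where
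\begin{equation}\label{eq:W}
W=t|\p_zf|^2+\frac\mu\theta(\bar z\cdot\eta+\bar\psi\cdot\lambda)-(n-1)\theta N^{1,0}-\sum f_{ij}\lambda_i\psi_j+t\sum\bar f_{ij}\bar\psi_i\iota_j .
\end{equation}
Give $\xi$ weight $-1$, give $\eta,\lambda,\bar\psi,\theta$ weight $1$, and give $\e$ weight $2$. The part of $H$ of weight zero is the scalar
\[
h=(\theta z-\eta)\cdot\xi+t|\p_zf|^2+\frac\mu\theta\,\bar z\cdot\eta,
\]
and the rest has weight one. The first two contractions in \eqref{eq:star} raise the weight by one, and the third preserves it.

Let $\cA_u$ be the space of formal series $e^{-uh}\sum_{k\ge k_0}a_k$, where $a_k$ is a symbol of weight $k$. Then \eqref{eq:star} defines products $\cA_u\times\cA_v\to\cA_{u+v}$. The equation $\p_ua=-H\star a$ with $a(0)=1$ is solved weight by weight by integration in $u$. We denote its unique solution by $e_\star^{-uH}\in\cA_u$. Uniqueness gives the semigroup law, Duhamel's formula, and the fact that $e_\star^{-uH}$ commutes with $\delta$.

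Let $\Ber$ denote the coefficient of $\prod_j(-\bar\psi_j\lambda_j)$. The supertrace on $\Lambda^{0,*}$ is $\e^n\Ber$. So the usual formula for the supertrace of an operator in terms of its symbol reads
\begin{equation}\label{eq:Tr}
\Tr a=\pi^{-n}\int_{\C^n}\bigg(\Big(\frac\e\pi\Big)^n\int_{\eta=-\e\bar\xi}\Ber\str a\;d^{2n}\xi\bigg)d^{2n}z,
\end{equation}
where $\str$ is taken on $\Lambda^{*,0}$. We use \eqref{eq:Tr} term by term as the definition of $\Tr$ on $\cA_1$, treating $\theta\ne0$ and $\e>0$ as numbers in each term. The inner integral is Gaussian. For a polynomial $P$ and $c>0$, completing the square gives
\begin{equation}\label{eq:gauss}
\Big(\frac\e\pi\Big)^n\int_{\eta=-\e\bar\xi}P\,e^{c(\eta-\theta z)\cdot\xi-\mu\bar z\cdot\eta/\theta}\,d^{2n}\xi
=c^{-n}e^{-\mu|z|^2}\big(e^{-\p_\xi\cdot\p_\eta/c}P\big)\Big|_{\eta=\theta z,\ \xi=\mu\bar z/c\theta}.
\end{equation}
Take $c=1$. The outer integrand in \eqref{eq:Tr} is then a polynomial times $\exp(-t|\p_zf|^2-\mu|z|^2)$, which decays rapidly, uniformly in $t\in[0,1]$. Integration by parts in \eqref{eq:star} therefore shows that $\Tr$ vanishes on $[\cA_u,\cA_{1-u}]$.

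The right side of \eqref{eq:gauss} introduces no power of $\e$, and $\Tr$ lowers weights by $2n$. So $\Tr a$ is a power series in $\e$ whose coefficients are formal Laurent series in $\theta$. Its constant term $\Tr_0a$ depends only on $a$ modulo $\e$. Put
\[
\Phi_t(\theta)=\Tr_0\big(Y\star e_\star^{-H}\big).
\]
At $t=1$ we have $\mu=0$, and no negative powers of $\theta$ occur. The symbol $e_\star^{-H}$ and its $\theta$-derivative at $\theta=0$ are then, up to the conjugation above, the formal solutions used in Proposition \ref{prop:heat}(ii). Hence
\begin{equation}\label{eq:Phi1}
\Phi_1\in\C[[\theta]],\qquad\FP\langle Y,M\rangle=-\frac{d\Phi_1}{d\theta}(0).
\end{equation}

\subsubsection*{Step 3. The heat symbol modulo $\e$}

Modulo $\e$, only the first contraction in \eqref{eq:star} remains, and
\[
H\star a\equiv(\theta z-\eta)\cdot(\xi+\p_z)a+Wa .
\]
Substitution in the heat equation shows that
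\begin{equation}\label{eq:sol}
e_\star^{-uH}\equiv U_u\,e^{c_u(\eta-\theta z)\cdot\xi},\qquad c_u=\frac{1-e^{-u\theta}}{\theta},
\end{equation}
where $U_u$ is independent of $\xi$ and solves
\[
\p_uU+(\theta z-\eta)\cdot\p_zU+WU=0,\qquad U_0=1 .
\]
On $\eta=\theta z$ the transport term vanishes, so there $U_u=e^{-uW}$.

Write $c=c_1=1+O(\theta)$. Formula \eqref{eq:gauss} can be Taylor expanded about $c=1$, so it holds for this formal value of $c$. Since $U_1$ is independent of $\xi$, we get
\begin{equation}\label{eq:index}
\Tr_0e_\star^{-H}=(\pi c)^{-n}\int_{\C^n}\Ber\str\,e^{-W}\big|_{\eta=\theta z}\,d^{2n}z .
\end{equation}
The same proof applies if even terms of positive weight, not involving $\xi$, are added to $W$.

\subsubsection*{Step 4. The value at $t=0$}

At $t=0$ the term $\sum f_{ij}\lambda_i\psi_j$ raises $N^{1,0}$, while $Y$ and all other terms of $H$ preserve it. So this term does not affect the supertrace, and we drop it. Then $W$ is independent of $z$, and $U_1=e^{-W}$.

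For a term \eqref{eq:monomial} of $Y$, cyclicity moves $\p^\gamma$ to the right of the heat symbol, where it acts as multiplication by $\xi^\gamma$. By \eqref{eq:sol}, \eqref{eq:gauss} and $\Ber e^{-\bar\psi\cdot\lambda/\theta}=\theta^{-n}$, its contribution to $\Phi_0$ is
\[
\str\big(Ze^{(n-1)\theta N^{1,0}}\big)\,(\pi c\theta)^{-n}\int_{\C^n}z^{\gamma'}\Big(\frac{\bar z}{c\theta}\Big)^\gamma e^{-|z|^2}d^{2n}z .
\]
Since $c\theta=1-e^{-\theta}$, this is \eqref{eq:Theta} at $x=e^{-\theta}$. Thus
\begin{equation}\label{eq:Phi0}
\Phi_0(\theta)=\Theta(e^{-\theta}).
\end{equation}

\subsubsection*{Step 5. The derivative in $t$}

We have $\p_tH=[\delta,\Xi_t]$, where $\Xi_t:=\p_t\Xi=\sigma-\theta^{-1}\bar z\cdot\lambda$. Apply Duhamel's formula and move $\delta$ onto $Y$. By \eqref{eq:Y},
\[
\p_t\Phi_t=\int_0^1\Tr_0\big(\dot\kappa\star e_\star^{-uH}\star\Xi_t\star e_\star^{-(1-u)H}\big)\,du .
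\]
Let $\alpha,\beta$ be odd constants of weight one. Up to sign, the right side is the coefficient of $\alpha\beta$ in $\Tr_0e_\star^{-(H+\alpha\dot\kappa+\beta\Xi_t)}$. Neither $\dot\kappa$ nor $\Xi_t$ involves $\xi$, so \eqref{eq:index} applies. With $\theta'=(n-1)\theta$, the exponent in \eqref{eq:index} becomes
\[
-t|\p_zf|^2-\mu|z|^2+\theta'\psi\cdot\iota+A\cdot\psi+B\cdot\iota+C/\theta,
\]
where
\[
A_j=\sum_if_{ij}\lambda_i-\alpha\,\p_j\phi,\qquad
B_j=-t\sum_i\bar f_{ij}\bar\psi_i-\beta\bar f_j,\qquad
C=-\mu\bar\psi\cdot\lambda+\beta\bar z\cdot\lambda .
\]
Complete the square:
\[
\theta'\psi\cdot\iota+A\cdot\psi+B\cdot\iota=\theta'(\psi+B/\theta')\cdot(\iota-A/\theta')+B\cdot A/\theta' .
\]
Shifting $\psi$ and $\iota$ by odd scalars is a conjugation by an even element, which does not change the supertrace. So the supertrace of the exponential is
\[
(1-e^{\theta'})^n\,e^{-t|\p_zf|^2-\mu|z|^2}\exp\bigg(\frac1\theta\Big(\frac{B\cdot A}{n-1}+C\Big)\bigg).
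\]
The expression $B\cdot A/(n-1)+C$ is independent of $\theta$, and is bilinear in $(\lambda,\alpha)$ and $(\bar\psi,\beta)$. The coefficient we need has degree $n+1$ in each of these two groups of variables, so it carries the factor $\theta^{-n-1}$. By \eqref{eq:R}, $c^{-n}\theta^{-n}(1-e^{\theta'})^n=R(e^{-\theta})$. Hence $\p_t\Phi_t$ is $R(e^{-\theta})/\theta$ times a continuous function of $t$ alone.

Integrate in $t$ and use \eqref{eq:Phi0}. For some number $I$,
\[
\Phi_1(\theta)=\Theta(e^{-\theta})+I\,\frac{R(e^{-\theta})}{\theta}.
\]
The left side has no pole, by \eqref{eq:Phi1}. So the pole of $\Theta$ at $1$ is at most simple, and partial fractions give the stated form of $\Theta$. Comparing residues gives $I=-y_0/R(1)$, that is, $\Phi_1(\theta)=\widetilde\Theta(e^{-\theta})$. With \eqref{eq:step1} and \eqref{eq:Phi1}, this proves the case $g=1$.

\subsubsection*{Step 6. The sectors $g\ne1$}

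This is the Atiyah--Bott fixed point computation \cite{AB}. Rescaling $z$ by $\sqrt{2s}$ leaves $\ph\,Y$ unchanged and replaces $(s,f)$ by $(\frac12,(2s)^{n/2}f)$. By the last paragraph of the proof of Proposition \ref{prop:heat}, the expansion is then a power series in $s^{n/2}$. Its constant term is obtained by replacing the heat kernel with the free kernel $\pi^{-n}e^{-|z-z'|^2}$.

For $|x|=1$, the operator $x^{-n\ph}$ is the rotation $z\mapsto xz$ of the coefficients, tensored with $x^{(1-n)N^{1,0}}\bar x^{N^{0,1}}$. For $x=g$ it equals $g^*$. Let $x\ne1$, apply $Yx^{-n\ph}$ to the free kernel, and integrate the supertrace over the diagonal. After integration by parts, a term \eqref{eq:monomial} contributes
\[
(1-\bar x)^n\str\big(Zx^{(1-n)N^{1,0}}\big)\,\pi^{-n}\int_{\C^n}z^{\gamma'}\big((1-\bar x)\bar z\big)^\gamma e^{-|1-x|^2|z|^2}d^{2n}z .
\]
This is again \eqref{eq:Theta}, so the total is $\Theta(x)$. Applying $-\frac1nx\,d/dx$ at $x=g$ inserts $\ph$ and completes the proof.
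\end{proof}

\section{The scale invariance of the modified LG torsion}\label{sec:scale}

The next statement is also proved in \cite[\S3]{TY1}, by a computation at the Fermat polynomial. We read it off from Proposition \ref{prop:small}.

\begin{proposition}\label{prop:scale}
For $f\in V$ and $c\in\C^*$, we have $\cT_{\mathrm{mod}}(cf)=\cT_{\mathrm{mod}}(f)$.
\end{proposition}

\begin{proof}
Take $\phi=f$. Since $\Omega_{cf}=c^{-1}\Omega_f$, Proposition \ref{prop:genus0}(iii) gives $\p_\phi\log\|w_0\|^2=-1$. As $\cT_{\mathrm{mod}}$ is real, it suffices to show that $\p_\phi\cT=\chi/12$.

We may take $Y=-N^{1,0}$. By \eqref{eq:rel}, $\Pi E'\Pi=\Pi E''\Pi=0$. So $\Pi Y\Pi=-\ph\,\Pi$, and
\[
\Str_g(\ph\,Y\Pi)=-R''(g)/n^2 .
\]
Put $b(x)=x/(1-x)$. From \eqref{eq:R} and \eqref{eq:Theta},
\[
\Theta=nR\,b(x^{1-n}),\qquad R'=nR\big((n-1)b(x^{1-n})+b(x)\big).
\]
By \eqref{eq:varT} and Proposition \ref{prop:small}, $\p_\phi\cT$ is the average over $g\in\Z_n$ of the derivative at $g$ of
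\[
\frac{\Theta}{n}-\frac{R'}{n^2}=\frac Rn\big(b(x^{1-n})-b(x)\big),
\]
with $\widetilde\Theta$ in place of $\Theta$ at $g=1$.

At $g\ne1$ the last factor vanishes and $R(g)=1$, so the derivative is $-g/(1-g)^2$. At $g=1$, passing to $\widetilde\Theta$ removes the polar part of the last factor. By \eqref{eq:sums}, what remains of that factor is $\frac n{12}\log x+O(\log^3x)$, so the derivative is $R(1)/12$. Using \eqref{eq:sums} again,
\[
\p_\phi\cT=\frac1n\cdot\frac{(1-n)^n+n^2-1}{12}=\frac\chi{12}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The Calabi--Yau side}

Give the Hodge bundles $H^{p,q}$ of the family $(X_f)_{f\in V}$ the $L^2$ metrics associated with the hyperplane class.

\begin{proposition}[\cite{EFM}]\label{prop:CY}
\leavevmode
\begin{enumerate}[(i)]
\item If the $\mathbf e_{p,q}$ are local holomorphic frames of the lines $\det H^{p,q}$, then
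\[
\log\tau_{\BCOV}+\sum_{p,q}(-1)^{p+q}p\log\|\mathbf e_{p,q}\|^2-\frac\chi{12}\log\|\Omega_f\|^2
\]
is pluriharmonic.
\item Let $t$ be a local parameter at a singular fiber of a Lefschetz pencil. Then $\log\tau_{\BCOV}$ is $O(\log|t|^{-1})$. So is $\log\|\mathbf e\|^2$, for every nonzero rational section $\mathbf e$ of $\det H^{p,q}$ on the pencil.
\end{enumerate}
\end{proposition}

Part (i) is the anomaly equation \cite[\S5.4]{EFM}. The first bound in (ii) is contained in \cite[Theorem 7.3]{EFM}. The second is a consequence of Schmid's work \cite{Schmid}, and is contained in \cite[Theorem C]{EFM}.

For $P\in\Jac(f)_{kn}$, let $\Omega_P$ be the $(n-2-k,k)$-component of $k!\Res(P\vartheta/f^{k+1})$. By Griffiths' theory \cite{Griffiths,CG}, $P\mapsto\Omega_P$ is an isomorphism onto $H^{n-2-k,k}_{\mathrm{prim}}$ that depends algebraically on $f$. Under it, the Kodaira--Spencer map in the direction $\phi$ is multiplication by $-\phi$. The following lemma makes the genus-zero correspondence of \cite{TY0} explicit.

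\begin{lemma}\label{lem:isometry}
We have $\|\Pi(P\,dz)\|^2=c_n\|\Omega_P\|^2$ for all $P\in\Jac(f)_{kn}$.
\end{lemma}

\begin{proof}
Work over the family of Proposition \ref{prop:genus0}(ii). The two sides define Hermitian metrics on the holomorphic bundle $\bigoplus_k\Jac_{kn}$, and for both the summands are orthogonal. Both have curvature $-[C_i,C_j^*]$, where $C_i$ is multiplication by $\phi_i$. For the Hodge metric this is Griffiths' curvature formula \cite[\S7]{Schmid}. Hence, for either metric and $P,P'\in\Jac_{kn}$,
\[
(\phi_iP,\phi_jP')=(\mathcal R_{i\bar j}P,P')+(C_j^*P,C_i^*P').
\]
The right side depends only on the metrics on $\Jac_{kn}$ and $\Jac_{(k-1)n}$, and the products $\phi_iP$ span $\Jac_{(k+1)n}$. The two metrics agree for $k=0$ by Proposition \ref{prop:genus0}(iii), and so for all $k$ by induction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
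Let $u=\cT_{\mathrm{mod}}-\log\tau_{\BCOV}$. By Theorem \ref{thm:closed}, on $V_0$ we have
\begin{equation}\label{eq:u}
u=\gamma_n\log|r_0|^2-\sum_aa\log|r_{-na}|^2-S+\mathrm{const},
\end{equation}
where
\[
S=\log\tau_{\BCOV}+(-1)^n\sum_aa\log G_a-\frac\chi{12}\log\|w_0\|^2 .
\]
By Lemma \ref{lem:isometry}, $G_a$ is a constant times the squared norm of an algebraic frame of $\det H_{\mathrm{prim}}^{a-1,n-1-a}$. The rest of the cohomology of $X_f$ is spanned by powers of the hyperplane class, whose norms are constant. The sum $\sum_a\log G_a$ is pluriharmonic, because the curvature $-[C_i,C_j^*]$ of the primitive Hodge bundle has trace zero. So $S$ is pluriharmonic by Proposition \ref{prop:CY}(i). Since $f_0$ was arbitrary, \eqref{eq:u} shows that $u$ is pluriharmonic on $V$.

By Proposition \ref{prop:scale}, $u$ descends to $U=V/\C^*$. This is the complement of an irreducible hypersurface, the discriminant, in a projective space. Hence $H_1(U,\Z)$ is finite, and $u=\operatorname{Re}\Psi$ for a holomorphic function $\Psi$ on $U$.

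Restrict $\Psi$ to a Lefschetz pencil that meets the image of $V_0$. At each singular fiber, \eqref{eq:u} and Proposition \ref{prop:CY}(ii) give $\operatorname{Re}\Psi=O(\log|t|^{-1})$. Then $e^\Psi$ is meromorphic at $t=0$. It has neither a zero nor a pole there, since its logarithm is single-valued. So $\Psi$ extends holomorphically to the whole pencil, and is constant on it. Two general points of $U$ lie on such a pencil, so $u$ is constant by continuity.
\end{proof}

\end{document}
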